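\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hitch}{\mathrm{Hitch}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
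\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\title[Co-truncative substacks of $\Bun_G$]{Every co-truncative substack of $\Bun_G$ is a union of deep Harder--Narasimhan truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the open substacks of the stack of $G$-bundles on a curve of genus $g\geq 2$ from which every D-module can be extended by zero. They are the unions of the Harder--Narasimhan truncations $\Bun_G^{\leq\lambda}$ for which $\langle\lambda,\beta\rangle\geq(2g-2)\hgt(\beta)-1$ for all positive roots $\beta$. This gives both the optimal form of a theorem of Drinfeld and Gaitsgory and its converse.
\end{abstract}
\maketitle

\tableofcontents

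\section{Introduction}
Let $G$ be a connected complex reductive group, and let $\Bun_G$ be the stack of $G$-bundles on a smooth projective connected curve $C$ of genus $g\geq2$. This paper is about extending D-modules from open substacks of $\Bun_G$.

For an open immersion $j\colon\sU\hookrightarrow\sY$, the extension by zero $j_!$ is always defined on holonomic D-modules, but usually not on the others. Drinfeld and Gaitsgory \cite{DG15} call $\sU$ \emph{co-truncative}, and its complement \emph{truncative}, if $j_!$ is defined on all D-modules over every quasi-compact open substack of $\sY$. A smooth connected variety has only the two trivial co-truncative open subsets. A stack can have more, the basic example being the open point of $[\mathbb{A}^1/\mathbb{G}_m]$.

The main geometric result of \cite{DG15} is that $\Bun_G$ has many of them. Let $\theta$ be a rational coweight with
\begin{equation}\label{eq:DG}
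\langle\theta,\alpha\rangle\geq 2g-2\quad\text{for all simple roots }\alpha.
\end{equation}
Then the bundles of Harder--Narasimhan type at most $\theta$ form a co-truncative substack \cite[Thm.~9.1.2]{DG15}. This implies that the category of D-modules on $\Bun_G$, which is the automorphic side of the geometric Langlands correspondence, is compactly generated. The same substacks are used to describe the dual category, and they enter the proof of miraculous duality \cite{Gai17}.

Condition \eqref{eq:DG} is only sufficient. It leaves open whether the bound can be lowered, and whether there are co-truncative substacks that have nothing to do with the Harder--Narasimhan stratification. We settle both questions. Call an integral coweight $\lambda$ \emph{deep} if
\begin{equation}\label{eq:deep}
\langle\lambda,\beta\rangle\geq(2g-2)\hgt(\beta)-1\quad\text{for all positive roots }\beta,
\end{equation}
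where $\hgt$ denotes the height. Write $\Bun_G^{\leq\lambda}$ for the open substack of bundles of type at most $\lambda$ in the connected component determined by $\lambda$.

\begin{theorem}[Proposition~\ref{prop:sufficient} + Theorem~\ref{thm:necessary}]\label{thm:main}
Let $C$ be a smooth projective connected complex curve of genus $g\geq2$, and let $G$ be a connected reductive group. An open substack of $\Bun_G$ is co-truncative if and only if it is a union of substacks $\Bun_G^{\leq\lambda}$ with $\lambda$ deep.
\end{theorem}

The open substack in Theorem~\ref{thm:main} is arbitrary. It need not be quasi-compact, and it is part of the conclusion that it is a union of Harder--Narasimhan strata.

\begin{remark}
The ``if'' part follows from the contraction results of \cite{DG15} and a combinatorial refinement of the way they are applied there. The main content is the ``only if'' part, for which we know of no earlier general result. It has to use the geometry of $\Bun_G$: in a stack with finitely many points, for instance, every closed substack is truncative \cite[\S3.2]{DG15}.
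\end{remark}

Let $\rho^\vee$ be half the sum of the positive coroots. We call a coweight $\eta$ \emph{minuscule} if $\langle\eta,\beta\rangle\in\{0,1\}$ for all positive roots $\beta$. Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}[= Corollary~\ref{cor:smallest}]
Each connected component of $\Bun_G$ has a smallest nonempty co-truncative open substack. It is $\Bun_G^{\leq(2g-2)\rho^\vee-\eta}$, where $\eta$ is the minuscule coweight such that $-\eta$ determines the component.
\end{corollary}

So the bound \eqref{eq:DG} is optimal on the component of the trivial bundle. On other components it can be improved, as happens for $\mathrm{GL}_4$ (Example~\ref{ex:GL4}).

Our method is to let global differential operators act on local cohomology. If a closed substack $\sZ$ is truncative, then local cohomology along $\sZ$ preserves coherence, and this limits the size of a commutative algebra that can act on it faithfully. We apply this twice. Applied to functions, it shows that if $\sZ$ meets a Harder--Narasimhan stratum, then $\sZ$ dominates the moduli space of the corresponding Levi bundles. We can then move to a special Levi bundle with extra sections. The technique of first covering this moduli space and then testing a substack at a special point of it is used by Fernandez Herrero, Wei{\ss}mann and Zhang \cite[\S3.2]{FHWZ} for open substacks with universally closed moduli spaces. The second application is to the quantized Hitchin Hamiltonians of Beilinson and Drinfeld \cite{BD}. It gives the following local statement.

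\begin{theorem}[= Theorem~\ref{thm:local}]\label{thm:local-intro}
Let $G$ be adjoint, let $\eta$ be minuscule, and let $p\in C$. Let $E$ be the $G$-bundle induced from the torus bundle $\omega_C^{\rho^\vee}(-\eta\, p)$, and let $\sY\subset\Bun_G$ be a connected open neighborhood of $E$. Then $\sY$ is the only truncative closed substack of $\sY$ that contains $E$.
\end{theorem}

For $\eta=0$ this is the bundle underlying the Hitchin section, and its minuscule modifications appear in the work of Hausel and Hitchin \cite{HH22}. The proof of Theorem~\ref{thm:local-intro} constructs a distribution supported at $E$ on which the Hamiltonians act freely. This is an elementary counterpart of the known relation between Whittaker coefficients and functions on opers (see \cite{GLC2}), which we do not use.

\section*{Notation and conventions}
We work over $\mathbb{C}$. Stacks are algebraic, locally of finite type, and have affine stabilizers. Closed substacks are identified when they have the same points. A \emph{chart} of $\sY$ is a smooth morphism $W\to\sY$ from a connected affine scheme. We write $\omega$ for the canonical bundle of $C$.

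Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $N$ be the unipotent radical of $B$. Let $\Lambda$ be the cocharacter lattice of $T$, let $\mathsf{W}$ be the Weyl group, and let $\alpha_i$, $i\in\Delta$, be the simple roots. We denote the coroot lattice by $Q^\vee$, and the monoid generated by the $\alpha_i^\vee$ by $Q^\vee_+$. The support of $\sum c_i\alpha_i^\vee$ is $\{i:c_i\neq0\}$. We fix a $\mathsf{W}$-invariant inner product $(\ ,\ )$ on $\Lambda_{\mathbb{Q}}$. For $I\subset\Delta$ we have the standard parabolic $P_I$ with Levi subgroup $M_I$. We write $\nu\leq_I\lambda$ if $\lambda-\nu$ is a nonnegative rational combination of the $\alpha_i^\vee$ with $i\in I$, and we drop the subscript when $I=\Delta$.

A $T$-bundle $F$ and a character $\chi$ give a line bundle $\chi(F)$. We say that $F$ has degree $\lambda\in\Lambda$ if $\deg\chi(F)=\langle\lambda,\chi\rangle$ for all $\chi$. If $F$ is a bundle for a subgroup of $G$, then $F_G$ is the induced $G$-bundle. The components of the smooth stack $\Bun_G$ are indexed by $\pi_1(G)=\Lambda/Q^\vee$, and $\Bun_G^\lambda$ is the one indexed by the class of $\lambda$.

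Every $G$-bundle $E$ has a unique Harder--Narasimhan reduction. This is a reduction to some $P_J$ whose Levi bundle is semistable, of a degree $\mu\in\pi_1(M_J)$ whose slope $\nu(E)\in\Lambda_{\mathbb{Q}}$ satisfies $\langle\nu(E),\alpha_i\rangle>0$ for $i\notin J$. Here the slope is the $M_J$-central rational coweight that has the same image as $\mu$ in $\pi_1(M_J)_{\mathbb{Q}}$. The \emph{stratum} of $(J,\mu)$ is the preimage of $\Bun_{M_J}^{\mu,ss}$ in $\Bun_{P_J}$. It is smooth and irreducible, and it maps to $\Bun_G$ by a locally closed immersion. For dominant $\lambda\in\Lambda$, the substack
\[
\Bun_G^{\leq\lambda}=\{E\in\Bun_G^\lambda:\nu(E)\leq\lambda\}
\]
is open and quasi-compact, and the locus $\nu(E)=\lambda$ is closed in it. See \cite{Beh95}, \cite{Sch15} and \cite[\S7]{DG15}.

For D-modules on varieties we refer to \cite{HTT}, and for D-modules on stacks to \cite[\S1.1]{BD} and \cite{DG13}.

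\section{Differential operators and truncative substacks}
In this section we prove two necessary conditions for a closed substack of a smooth stack to be truncative, and we deduce Theorem~\ref{thm:local-intro} from the second one.

\subsection{Truncative substacks}
We use the following form of the definition. It is equivalent to the one in the introduction by \cite[\S\S3.1 and 3.5]{DG15}.

\begin{definition}[Truncative substack]
A closed substack $\sZ$ of a smooth stack $\sY$ is \emph{truncative} if, for every coherent D-module $\cM$ on a quasi-compact open substack of $\sY$, all the local cohomology modules $\cH^i_{\sZ}(\cM)$ are coherent D-modules. In this case $\sY\setminus\sZ$ is \emph{co-truncative}. A locally closed substack is truncative if it is a truncative closed substack of some open substack.
\end{definition}

\begin{lemma}\label{lem:permanence}
Let $\sZ,\sZ'$ be closed substacks of a smooth stack $\sY$.
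\begin{enumerate}
\item If $\sZ$ is truncative and $\sY'\subset\sY$ is smooth and locally closed, then $\sZ\cap\sY'$ is truncative in $\sY'$.
\item If $\sZ$ and $\sZ'$ are truncative, then so is $\sZ\cap\sZ'$.
\item If $q\colon\sY'\to\sY$ is smooth and surjective and $q^{-1}(\sZ)$ is truncative, then so is $\sZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear for open substacks. The direct image along a closed immersion is exact, preserves and reflects coherence, and commutes with local cohomology, which gives the closed case. Part (2) follows from $R\Gamma_{\sZ\cap\sZ'}=R\Gamma_{\sZ}\circ R\Gamma_{\sZ'}$. For (3), local cohomology commutes with smooth pullback, and coherence is local in the smooth topology.
\end{proof}

We recall some constructions from \cite[\S1.1]{BD}. Let $W\to\sY$ be a chart, with relative tangent bundle $T_{W/\sY}\to T_W$. Let $T^*\sY|_W\subset T^*W$ be the closed subset of covectors that annihilate the image of $T_{W/\sY}$. If $\cM$ is a coherent D-module on $\sY$, then the characteristic variety $\Ch(\cM_W)$ of its pullback to $W$ is contained in $T^*\sY|_W$.

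Let $\cL$ be a line bundle on $\sY$. Then $T_{W/\sY}$ acts on $\cL_W$ by differential operators of order at most one, and there is a coherent D-module $\cM(\cL)$ on $\sY$ with
\[
\cM(\cL)_W=\mathcal{D}\mathit{iff}(\cL_W,\cO_W)\big/\mathcal{D}\mathit{iff}(\cL_W,\cO_W)\circ T_{W/\sY}.
\]
For any D-module $\cN$ on $\sY$ we have $\Hom_{\cD}(\cM(\cL),\cN)=\Gamma(\sY,\cL\otimes\cN)$. A global differential operator $a$ on $\cL$ is an endomorphism of $\cM(\cL)$, so it acts on these spaces of sections. On a chart, $a$ is represented by an ordinary differential operator on $\cL_W$, and it acts as that operator does.

\subsection{Two obstructions}
The first obstruction comes from operators of order zero.

\begin{proposition}\label{prop:functions}
Let $\sY$ be a smooth irreducible stack and let $\sZ\subset\sY$ be a nonempty truncative closed substack. If $f\in\Gamma(\sY,\cO_{\sY})$ vanishes on $\sZ$, then $f=0$.
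\end{proposition}
\begin{proof}
Choose a chart $W$ in which the preimage $Z$ of $\sZ$ is nonempty, and let $c$ be the codimension of $Z$. Put $\cM=\cM(\cO)_W=\cD_W/\cD_WT_{W/\sY}$. Since $T_{W/\sY}$ kills $f$, right multiplication by $f$ defines a $\cD_W$-linear endomorphism $r$ of $\cM$.

The $\cO_W$-linear endomorphism $r-f$ lowers the order of differential operators. So it is locally nilpotent on $\cM$, and hence on $H^c_Z(\cM)$. It commutes with $f$, which is also locally nilpotent on $H^c_Z(\cM)$. Therefore $r$ is locally nilpotent on $H^c_Z(\cM)$. This D-module is finitely generated because $\sZ$ is truncative, so some power $r^n$ is zero on it.

Multiplication by $f^n$ on $\cO_W$ is the composition of the $\cO_W$-linear maps
\[
\cO_W\xrightarrow{\,1\mapsto1\,}\cM\xrightarrow{\,r^n\,}\cM\xrightarrow{\,D\mapsto D(1)\,}\cO_W .
\]
Hence $f^n$ kills the nonzero D-module $H^c_Z(\cO_W)$. The annihilator in $\cO(W)$ of a nonzero D-module is a proper ideal that is stable under all derivations, so it is zero. Thus $f$ vanishes on $W$, and therefore on $\sY$.
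\end{proof}

The second obstruction uses a standard consequence of Bernstein's inequality.

\begin{lemma}\label{lem:bernstein}
Let $W$ be a smooth connected affine variety and let $\cN$ be a coherent $\cD_W$-module. If $A=\mathbb{C}[a_1,\dots,a_d]$ acts faithfully on $\cN$ by $\cD_W$-linear endomorphisms, then $\dim\Ch(\cN)\geq\dim W+d$.
\end{lemma}
\begin{proof}
For $d=0$ this is Bernstein's inequality. Let $d>0$. The $A$-torsion of $\cN$ is a finitely generated D-submodule, so one nonzero element of $A$ kills it. After dividing by it we may assume that $\cN$ is nonzero and torsion-free over $A$.

Apply generic freeness to the associated graded of a good filtration of $\cN$ over $\cD_W\otimes A$. It gives a nonzero $h\in A$ such that $\cN[1/h]$ is a nonzero projective $A[1/h]$-module. Choose $c\in\mathbb{C}$ such that $a_1-c$ does not divide $h$. Then $A/(a_1-c)$ acts faithfully on $\cN'=\cN/(a_1-c)\cN$, so $\dim\Ch(\cN')\geq\dim W+d-1$ by induction. Multiplicities along the components of $\Ch(\cN)$ of maximal dimension are additive in the exact sequence $0\to\cN\to\cN\to\cN'\to0$. Hence $\dim\Ch(\cN')<\dim\Ch(\cN)$.
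\end{proof}

\begin{proposition}\label{prop:operators}
Let $\sZ$ be a truncative closed substack of a smooth stack $\sY$. Let $\cM$ be a coherent D-module on $\sY$ with an action of $A=\mathbb{C}[a_1,\dots,a_d]$. Let $W$ be a chart and let $Z\subset W$ be the preimage of $\sZ$. Assume that the part of $T^*\sY|_W$ over $Z$ has dimension less than $\dim W+d$. Then some nonzero $a\in A$ kills $\Hom_{\cD_W}(\cM_W,\cN)$ for every $\cD_W$-module $\cN$ supported on $Z$.
\end{proposition}
\begin{proof}
Let $\cM^\vee=\RHom_{\cD_W}(\cM_W,\cD_W)$, a bounded complex of coherent right D-modules. Duality commutes with smooth pullback up to a shift, so the cohomology modules of $\cM^\vee$ come from coherent D-modules on $\sY$. Since $\sZ$ is truncative, the bounded complex $\mathcal{K}=R\Gamma_Z(\cM^\vee)$ has coherent cohomology modules. Their characteristic varieties lie in the part of $T^*\sY|_W$ over $Z$.

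The algebra $A$ acts on $\mathcal{K}$ by functoriality. By Lemma~\ref{lem:bernstein}, it does not act faithfully on any cohomology module. So a nonzero element of $A$ kills all of them, and a power $a$ of this element acts by zero on $\mathcal{K}$ in the derived category.

If $h\in\cO(W)$ vanishes on $Z$, then $\cM^\vee[1/h]\otimes^L_{\cD_W}\cN=\cM^\vee\otimes^L_{\cD_W}\cN[1/h]=0$. Computing $R\Gamma_Z$ by a \v{C}ech complex, we get $A$-linear isomorphisms
\[
\RHom_{\cD_W}(\cM_W,\cN)\cong\cM^\vee\otimes^L_{\cD_W}\cN\cong\mathcal{K}\otimes^L_{\cD_W}\cN .
\]
The element $a$ kills the right hand side.
\end{proof}

\subsection{The case of bundles for an adjoint group}
In this subsection $G$ is a nontrivial adjoint group. Put $d=\dim\Bun_G=(g-1)\dim G$. The cotangent space of $\Bun_G$ at $E$ is $H^0(C,\ad(E)\otimes\omega)$. Invariant polynomials define the Hitchin map from $T^*\Bun_G$ to an affine space $\Hitch$ of dimension $d$. We need the following results of Beilinson and Drinfeld; see also \cite[\S9]{Fre07} for an exposition.

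\begin{theorem}[{\cite[Prop.~2.1.2 and \S\S2.2, 2.7, 4.2]{BD}}]\label{thm:BD}\leavevmode
\begin{enumerate}
\item For $n>0$, the locus of bundles $E$ with $\dim\Aut(E)=n$ has codimension greater than $n$ in $\Bun_G$.
\item The canonical bundle of $\Bun_G$ has a square root $\cL$.
\item There is a commutative filtered algebra $A$ with $\operatorname{gr}A=\cO(\Hitch)$, together with a filtered homomorphism from $A$ to the global differential operators on $\cL$. On symbols, this homomorphism is the pullback along the Hitchin map.
\end{enumerate}
\end{theorem}

In particular $A$ is a polynomial algebra in $d$ variables.

Fix a minuscule coweight $\eta$ and a point $p\in C$. Let $F=\omega^{\rho^\vee}(-\eta\,p)$ be the $T$-bundle with
\[
\beta(F)=\omega^{\hgt(\beta)}\bigl(-\langle\eta,\beta\rangle p\bigr)\quad\text{for all roots }\beta,
\]
and put $E=F_G$. The degree $\lambda=(2g-2)\rho^\vee-\eta$ of $F$ is dominant and regular, because $2g-3\geq1$. If $\beta$ is simple, then $\beta(F)$ is $\omega$ or $\omega(-p)$. If $\hgt(\beta)\geq2$, then $\deg\beta(F)\geq4g-5>2g-2$. So for $\beta>0$ we have
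\begin{equation}\label{eq:h1}
h^1(\beta(F))=\begin{cases}1&\text{if $\beta$ is simple,}\\0&\text{otherwise,}\end{cases}
\qquad h^1(\beta(F)^{-1})=\langle\lambda,\beta\rangle+g-1 .
\end{equation}

\begin{lemma}\label{lem:hitchin}
The Hitchin map $H^0(C,\ad(E)\otimes\omega)\to\Hitch$ is surjective.
\end{lemma}
\begin{proof}
Let $E_0$ be the $G$-bundle induced from $\omega^{\rho^\vee}$. Then $\ad(E_0)=\bigoplus_j\mathfrak{g}_j\otimes\omega^j$, where $\mathfrak{g}=\bigoplus_j\mathfrak{g}_j$ is the grading by height. Let $f\in\mathfrak{g}_{-1}$ be a principal nilpotent element. The Hitchin section \cite{Hit92} gives, for each $b\in\Hitch$, a Higgs field
\[
\varphi\in f+\bigoplus_{j\geq0}\mathfrak{g}_j\otimes H^0(C,\omega^{j+1})
\]
on $E_0$ with image $b$. Trivialize $\omega$ at $p$, so that $\varphi(p)\in f+\mathfrak{b}$. Two elements of $f+\mathfrak{b}$ with the same invariants are conjugate under $N$ \cite[Thm.~1.2]{Kos78}. For $h\in\mathfrak{t}$, the element $f+h$ has the same invariants as $h$. So there is $\xi\in\mathfrak{n}$ with $\mathrm{Ad}(\exp\xi)\varphi(p)\in f+\mathfrak{t}$.

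Since $\omega^j$ is globally generated for $j\geq1$, the element $\xi$ extends to a global section of $\bigoplus_{j\geq1}\mathfrak{g}_j\otimes\omega^j$. After conjugating $\varphi$ by the exponential of this section, all components of $\varphi$ along positive roots vanish at $p$. We have $\langle\eta,\beta\rangle\leq1$ for $\beta>0$ and $\langle\eta,\beta\rangle\leq0$ for $\beta<0$. Hence $\varphi$ is also a regular section of $\ad(E)\otimes\omega$, and its image is still $b$.
\end{proof}

Put $\sY_0=\Bun_G^{\leq\lambda}$. As $\lambda$ is regular, the stratum of type $\lambda$ is the stack of $B$-bundles of degree $\lambda$. Let $\sX$ be the substack of $B$-bundles whose associated $T$-bundle is isomorphic to $F$. It is smooth and closed in $\sY_0$. The quotient $B\to B/[N,N]$ gives a morphism
\[
x\colon\sX\longrightarrow[V/T],\qquad V=\bigoplus_{i\in\Delta}H^1(C,\alpha_i(F)).
\]
Filter $N$ by height. By \eqref{eq:h1}, the morphism $x$ is then a composition of gerbes banded by vector groups. In particular $x$ is smooth and surjective, and $\sE=x^{-1}([0/T])$ is a smooth closed substack of $\sY_0$ whose only point is $E$. Let $c$ be the codimension of $\sE$ in $\sY_0$, and consider the D-module $\delta_E=\cH^c_{\sE}(\cO_{\sY_0})$.

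\begin{lemma}\label{lem:distribution}
The space $\Gamma(\sY_0,\cL\otimes\delta_E)$ is nonzero.
\end{lemma}
\begin{proof}
Let $r=\dim V$, and let $\cN_{\sX}$ be the normal bundle of $\sX$ in $\sY_0$. By Kashiwara's theorem, the subsheaf of $\delta_E$ killed by the ideal of $\sX$ is $\det\cN_{\sX}\otimes\cH^r_{\sE}(\cO_{\sX})$. So it is enough to find a nonzero section of
\[
\cL'\otimes\cH^r_{\sE}(\cO_{\sX}),\qquad\text{where }\cL'=\cL|_{\sX}\otimes\det\cN_{\sX}.
\]
Vector groups over a reduced base have no nontrivial characters, so $\cL'$ descends along $x$. Every line bundle on $[V/T]$ comes from a character of $T$. Hence $\cL'$ is pulled back from a character $\chi$, which is the weight of $T\subset\Aut(E)$ on the fiber of $\cL'$ at $E$.

The fiber of $\cL^2$ at $E$ is $\det H^0(\ad E)\otimes\det H^1(\ad E)^{-1}$. By Riemann--Roch its weight is
\[
\sum_{\beta}\bigl(\langle\lambda,\beta\rangle+1-g\bigr)\beta=2\sum_{\beta>0}\langle\lambda,\beta\rangle\beta .
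\]
The fiber of $\cN_{\sX}$ at $E$ is $H^1(\mathfrak{t}\otimes\cO_C)\oplus\bigoplus_{\beta>0}H^1(\beta(F)^{-1})$. By \eqref{eq:h1}, its determinant has weight $-\sum_{\beta>0}(\langle\lambda,\beta\rangle+g-1)\beta$. Therefore
\[
\chi=-(g-1)\sum_{\beta>0}\beta=-\sum_{i\in\Delta}n_i\alpha_i,\qquad\text{with all }n_i\geq g-1\geq1 .
\]
Let $x_i$ be a linear coordinate on the line $H^1(\alpha_i(F))$. It has weight $-\alpha_i$. Since all $n_i\geq1$, the monomial $\prod_ix_i^{-n_i}$ is a nonzero class in $H^r_{\{0\}}(V,\cO_V)$, and its weight is $-\chi$. It is thus a $T$-invariant element of $\chi\otimes H^r_{\{0\}}(V,\cO_V)$. Its pullback along the faithfully flat morphism $x$ is the required section.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\sY\subset\Bun_G$ be a connected open substack containing $E$. If $\sZ\subset\sY$ is a truncative closed substack containing $E$, then $\sZ=\sY$.
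\end{theorem}
\begin{proof}
Suppose that $\sZ\neq\sY$. Since $\sY$ is irreducible, $\sZ$ is nowhere dense, and we may replace $\sY$ by $\sY\cap\sY_0$. Let $v$ be a nonzero section of $\cL\otimes\delta_E$, given by Lemma~\ref{lem:distribution}. Choose a chart $W$ of $\sY$ on which $v$ is nonzero. Let $O\subset Z\subset W$ be the preimages of $\sE\subset\sZ$.

We check the hypothesis of Proposition~\ref{prop:operators}. Over the locus of $W$ where the automorphism group has dimension $n$, the fibers of $T^*\sY|_W$ have dimension $d+n$. The intersection of this locus with $Z$ has codimension greater than $n$ in $W$. For $n>0$ this is Theorem~\ref{thm:BD}(1), and for $n=0$ it holds because $Z$ is nowhere dense. So the part of $T^*\sY|_W$ over $Z$ has dimension less than $\dim W+d$. The section $v$ is a homomorphism $\cM(\cL)\to\delta_E$. By Proposition~\ref{prop:operators}, there is a nonzero $a\in A$ with $a\cdot v=0$ on $W$.

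Filter $(\cL\otimes\delta_E)_W$ by the subsheaves killed by the powers of the ideal of $O$. The associated graded module is a line bundle on the conormal bundle $T^*_OW$, and a differential operator acts on it through the restriction of its symbol. Every fiber of $T^*_OW\to O$ is identified with $H^0(C,\ad(E)\otimes\omega)$. By Theorem~\ref{thm:BD}(3) and Lemma~\ref{lem:hitchin}, the symbol of $a$ is not identically zero on any of these fibers. It is therefore a nonzerodivisor on the associated graded module. Hence $a\cdot v\neq0$ on $W$, a contradiction.
\end{proof}

\section{Co-truncative substacks of the stack of bundles}
We return to an arbitrary connected reductive group $G$ and prove Theorem~\ref{thm:main}. There are three steps.
\begin{itemize}
\item In Section~\ref{sec:blocks} we partition $\Bun_G$ into locally closed substacks, called blocks, which are indexed by the deep coweights. Blocks are truncative by \cite{DG15}, and this gives the ``if'' part.
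\item In Section~\ref{sec:split} we show that a truncative closed substack which meets $\Bun_G^{\leq\lambda}$ contains all bundles induced from $T$-bundles of degree $\lambda$. This uses Proposition~\ref{prop:functions}.
\item In Section~\ref{sec:adjoint} we show that, for $\lambda$ deep, such a substack contains the whole block of $\lambda$. This uses Theorem~\ref{thm:local} for the adjoint quotient of a Levi subgroup.
\end{itemize}

\subsection{Deep coweights and blocks}\label{sec:blocks}
For $\lambda\in\Lambda$, put
\[
I(\lambda)=\{i\in\Delta:\langle\lambda,\alpha_i\rangle\leq2g-2\}.
\]
Note that deep coweights are dominant. We will often use that $\langle\gamma,\alpha_i\rangle\leq0$ when $\gamma\geq0$ and $i\notin\supp\gamma$.

\begin{definition}[Block]
The \emph{block} of a deep coweight $\lambda$ is
\[
\Bun_G^{[\lambda]}=\{E\in\Bun_G^\lambda:\nu(E)\leq_{I(\lambda)}\lambda\}\subset\Bun_G^{\leq\lambda}.
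\]
\end{definition}

Blocks are integral versions of the pieces used in \cite[\S9]{DG15}. After a shift by $(2g-2)\rho^\vee$, condition \eqref{eq:deep} becomes the condition $\langle\tau,\beta\rangle\geq-1$ that appears in \cite{Bro93}. The reflection argument in the next proof is the numbers game, as used in \cite{Gas10}.

\begin{lemma}\label{lem:deep}
A coweight $\lambda\in\Lambda$ is deep if and only if there is no nonzero $\gamma\in Q^\vee_+$ with $\supp\gamma\subset I(\lambda+\gamma)$.
\end{lemma}
\begin{proof}
Put $\tau=\lambda-(2g-2)\rho^\vee\in\Lambda$. Say that a nonzero $\gamma\in Q^\vee_+$ is \emph{admissible} for $\tau$ if $\langle\tau+\gamma,\alpha_i\rangle\leq0$ for all $i\in\supp\gamma$. We must show that an admissible $\gamma$ exists if and only if $\langle\tau,\beta\rangle\leq-2$ for some $\beta>0$.

Suppose that $\langle\tau,\beta\rangle\geq-1$ for all $\beta>0$. Write a nonzero $\gamma\in Q^\vee_+$ as a sum $\sum_j\beta_j^\vee$ of as few positive coroots as possible. Then $(\beta_j^\vee,\beta_l^\vee)\geq0$ for all $j,l$, since otherwise $\beta_j^\vee+\beta_l^\vee$ would be a coroot. Hence
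\[
(\tau,\gamma)\geq-\tfrac12\sum_j(\beta_j^\vee,\beta_j^\vee)\geq-\tfrac12(\gamma,\gamma).
\]
So $(\tau+\gamma,\gamma)>0$, and $\gamma$ is not admissible.

Conversely, suppose that $\langle\tau,\beta\rangle\leq-2$ for some $\beta>0$. We use induction on the number of positive roots on which $\tau$ is negative. If $\langle\tau,\alpha_i\rangle\leq-2$ for some $i$, then $\alpha_i^\vee$ is admissible. Otherwise there is an $i$ with $\langle\tau,\alpha_i\rangle=-1$. Put $\tau'=s_i\tau=\tau+\alpha_i^\vee$. It is negative on fewer positive roots than $\tau$, and it is at most $-2$ on the positive root $s_i\beta$. By induction, some $\gamma'$ is admissible for $\tau'$.

If $i\in\supp\gamma'$, then $\gamma'+\alpha_i^\vee$ is admissible for $\tau$. The same holds if $\langle\gamma',\alpha_i\rangle<0$, because $\langle\tau',\alpha_i\rangle=1$. In the remaining case, $\alpha_i$ is orthogonal to all $\alpha_j$ with $j\in\supp\gamma'$, and $\gamma'$ itself is admissible for $\tau$.
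\end{proof}

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item Every $G$-bundle lies in a block.
\item Let $\lambda,\lambda'$ be deep. If $\Bun_G^{[\lambda']}$ meets $\Bun_G^{\leq\lambda}$, then $\Bun_G^{\leq\lambda'}\subset\Bun_G^{\leq\lambda}$.
\end{enumerate}
In particular, the blocks partition $\Bun_G$, and $\Bun_G^{\leq\lambda}$ is a union of blocks whenever $\lambda$ is deep.
\end{lemma}
\begin{proof}
(1) Let $E$ lie in the stratum of $(J,\mu)$, and put $\nu=\nu(E)$. Let $S$ be the set of $\lambda\in\Lambda$ such that $E\in\Bun_G^\lambda$ and $\nu\leq_{I(\lambda)}\lambda$. We must find a deep element of $S$.

There is a lift $\lambda_0\in\Lambda$ of $\mu$ with $\lambda_0-\nu=\sum_{j\in J}c_j\alpha_j^\vee$ and $0\leq c_j<1$. For $j\in J$ we have $\langle\nu,\alpha_j\rangle=0$, so $\langle\lambda_0,\alpha_j\rangle\leq2c_j<2g-2$. Thus $\lambda_0\in S$.

Let $\lambda\in S$ and write $\lambda-\nu=\sum_ib_i\alpha_i^\vee$. As $\nu$ is dominant, $\langle\lambda-\nu,\alpha_i\rangle\leq2g-2$ whenever $b_i\neq0$. Hence
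\[
(\lambda-\nu,\lambda-\nu)\leq(g-1)\sum_ib_i(\alpha_i^\vee,\alpha_i^\vee).
\]
This bounds the $b_i$, so $S$ is finite. Let $\lambda$ be a maximal element of $S$. If $\lambda$ is not deep, take $\gamma$ as in Lemma~\ref{lem:deep}. Then $I(\lambda+\gamma)$ contains $\supp\gamma$ and $I(\lambda)\setminus\supp\gamma$. So $\lambda+\gamma\in S$, which contradicts maximality.

(2) Let $\nu$ be the type of a bundle in the intersection. The coweights $\lambda$ and $\lambda'$ determine the same component, so $\lambda'-\lambda=\gamma-\gamma'$ with $\gamma,\gamma'\in Q^\vee_+$ of disjoint supports. Since $\nu\leq\lambda$, we have $\supp\gamma\subset\supp(\lambda'-\nu)\subset I(\lambda')$. For $i\in\supp\gamma$ we get
\[
\langle\lambda+\gamma,\alpha_i\rangle=\langle\lambda'+\gamma',\alpha_i\rangle\leq\langle\lambda',\alpha_i\rangle\leq2g-2 .
\]
By Lemma~\ref{lem:deep} we have $\gamma=0$, that is, $\lambda'\leq\lambda$.
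\end{proof}

Let $\lambda$ be deep, and put $I=I(\lambda)$, $P=P_I$ and $M=M_I$. Every $\nu\leq_I\lambda$ satisfies
\begin{equation}\label{eq:gap}
\langle\nu,\alpha_i\rangle\geq\langle\lambda,\alpha_i\rangle>2g-2\quad\text{for }i\notin I .
\end{equation}
So the dominant $\nu\leq_I\lambda$ form a $P$-admissible set in the sense of \cite[\S8]{DG15}, and this set satisfies the estimate required in \cite[Prop.~9.2.2]{DG15}. The results of that paper specialize as follows.

\begin{theorem}[{\cite[\S8, Prop.~9.2.2, \S10]{DG15}}]\label{thm:DG}
Let $\sP\subset\Bun_P$ be the preimage of $\Bun_M^{\leq\lambda}$.
\begin{enumerate}
\item The morphism $\sP\to\Bun_G$ is a locally closed immersion with image $\Bun_G^{[\lambda]}$, and this locally closed substack is truncative.
\item The morphism $\sP\to\Bun_M^{\leq\lambda}$ is smooth and surjective, and every $P$-bundle in $\sP$ is induced from its Levi bundle.
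\end{enumerate}
\end{theorem}

The last assertion expresses the vanishing of $H^1$ for the bundles attached to the unipotent radical of $P$, whose slopes exceed $2g-2$ by \eqref{eq:gap}.

\begin{proposition}\label{prop:sufficient}
Any union of substacks $\Bun_G^{\leq\lambda}$ with $\lambda$ deep is co-truncative.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:blocks}, the complement is a union of blocks, and only finitely many blocks meet a given quasi-compact open substack. Blocks are truncative by Theorem~\ref{thm:DG}(1). A closed substack that is a finite union of truncative locally closed substacks is truncative \cite[\S3.7]{DG15}.
\end{proof}

\subsection{Reduction to split bundles}\label{sec:split}
For the rest of this section, $\sZ\subset\Bun_G$ is a truncative closed substack.

We use the following facts about a reductive group $M$ and a class $\mu\in\pi_1(M)$ \cite{Ram75,Ram96}. The stack $\Bun_M^{\mu,ss}$ maps onto an irreducible projective moduli space $\mathsf{M}^\mu$. Since $g\geq2$, the stable bundles form the preimage of a nonempty open subset of $\mathsf{M}^\mu$. Each of them is the only point of its fiber.

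\begin{proposition}\label{prop:levi}
Suppose that $\sZ$ meets the stratum $\sS$ of $(J,\mu)$, and put $M=M_J$. Then $F_G\in\sZ$ for every $M$-bundle $F$ of degree $\mu$, semistable or not.
\end{proposition}
\begin{proof}
Consider the surjective morphism $q\colon\sS\to\Bun_M^{\mu,ss}\to\mathsf{M}^\mu$. We claim that $q(\sZ\cap\sS)$ is dense. If it is not, choose an affine open $U\subset\mathsf{M}^\mu$ that meets it, and a nonzero function $f$ on $U$ that vanishes on $U\cap q(\sZ\cap\sS)$. Then $q^*f$ is a nonzero function on the smooth irreducible stack $q^{-1}(U)$. It vanishes on $\sZ\cap q^{-1}(U)$, which is nonempty, and truncative by Lemma~\ref{lem:permanence}(1). This contradicts Proposition~\ref{prop:functions}.

Let $\sZ_M\subset\Bun_M^\mu$ be the closed preimage of $\sZ$. Conjugation by a suitable central cocharacter of $M$ degenerates any $P_J$-bundle isotrivially to the one induced from its Levi bundle. As $\sZ$ is closed, $\sZ_M$ contains the Levi bundle of every point of $\sZ\cap\sS$. The constructible set $q(\sZ\cap\sS)$ contains a nonempty open subset of the stable locus. So $\sZ_M$ contains a nonempty open substack of the irreducible stack $\Bun_M^\mu$, and hence all of it.
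\end{proof}

Let $\Sigma\subset\Lambda$ be the set of degrees of the $T$-bundles $F$ with $F_G\in\sZ$. It is stable under $\mathsf{W}$.

\begin{lemma}\label{lem:sigma}
Let $\lambda\in\Sigma$.
\begin{enumerate}
\item We have $F_G\in\sZ$ for every $T$-bundle $F$ of degree $\lambda$.
\item If $\beta$ is a root with $\langle\lambda,\beta\rangle\geq0$, then $\lambda+\beta^\vee\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\lambda$ is dominant. Put $J=\{i:\langle\lambda,\alpha_i\rangle=0\}$. A $T$-bundle of degree $\lambda$ induces a semistable $M_J$-bundle of slope $\lambda$. So $\sZ$ meets the stratum given by $J$ and the class of $\lambda$, and Proposition~\ref{prop:levi} applies.

(2) Choose a point $p\in C$ and an effective divisor $D$ of degree $\langle\lambda,\beta\rangle+1$ that does not contain $p$. Since the Jacobian is divisible, there is a $T$-bundle $F$ of degree $\lambda$ with $\beta(F)\cong\cO_C(D-p)$. By (1) we have $F_G\in\sZ$.

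Trivialize $F$ on the formal disc at $p$, with coordinate $t$. Let $u_\beta\colon\mathbb{G}_a\to G$ be the root subgroup. For $z\in\mathbb{A}^1$, let $E_z$ be the modification of $F_G$ at $p$ given by the point $u_\beta(z/t)$ of the affine Grassmannian. It is induced from a $T\ltimes\mathbb{G}_a$-bundle, whose class in $H^1(C,\beta(F))$ is the coboundary of the principal part $z/t$. This class is zero, because $\beta(F)(p)=\cO_C(D)$ has a section that does not vanish at $p$. Hence $E_z\cong F_G$ for all $z\in\mathbb{A}^1$.

The family extends to $z=\infty$, and the limit can be computed in the $\mathrm{SL}_2$ attached to $\beta$. For $z\neq0$ we have an equality of lattices
\[
\langle e_1,\ e_2+zt^{-1}e_1\rangle=\langle t^{-1}e_1+z^{-1}e_2,\ te_2\rangle,
\]
and the limit is $\langle t^{-1}e_1,te_2\rangle$. So $E_\infty$ is induced from the $T$-bundle $F(\beta^\vee p)$, which has degree $\lambda+\beta^\vee$. As $\sZ$ is closed, it contains $E_\infty$.
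\end{proof}

For dominant $\lambda\in\Lambda$, let $\Pi_\lambda$ be the set of elements of $\lambda+Q^\vee$ in the convex hull of $\mathsf{W}\lambda$. It is the set of weights of the irreducible representation of the dual group with highest weight $\lambda$. We need the following case of Gashi's converse to Mazur's inequality.

\begin{theorem}[{\cite[Thm.~1.1]{Gas10}}]\label{thm:gashi}
Suppose that $\mu\in\pi_1(M_J)$ has the same image as $\lambda$ in $\pi_1(G)$, and that the slope of $\mu$ lies in the convex hull of $\mathsf{W}\lambda$. Then $\mu$ is the class of an element of $\Pi_\lambda$.
\end{theorem}

\begin{proposition}\label{prop:split}
Let $\lambda\in\Lambda$ be dominant. If $\sZ$ meets $\Bun_G^{\leq\lambda}$, then $F_G\in\sZ$ for every $T$-bundle $F$ of degree $\lambda$.
\end{proposition}
\begin{proof}
Suppose that $\sZ$ meets the stratum of $(J,\mu)$ inside $\Bun_G^{\leq\lambda}$. The slope of $\mu$ is dominant and at most $\lambda$, so it lies in the convex hull of $\mathsf{W}\lambda$. By Theorem~\ref{thm:gashi}, the class $\mu$ lifts to $\Pi_\lambda$. By Proposition~\ref{prop:levi}, every lift of $\mu$ belongs to $\Sigma$. So $\Sigma\cap\Pi_\lambda$ is nonempty.

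Choose $\lambda'\in\Sigma\cap\Pi_\lambda$ of maximal norm. We may take it dominant. If $\lambda'\neq\lambda$, then $\lambda'$ is not the highest weight, so $\lambda'+\alpha_i^\vee\in\Pi_\lambda$ for some $i$. This element has larger norm, and it lies in $\Sigma$ by Lemma~\ref{lem:sigma}(2). This is a contradiction. Hence $\lambda\in\Sigma$, and we conclude by Lemma~\ref{lem:sigma}(1).
\end{proof}

\subsection{Reduction to adjoint groups}\label{sec:adjoint}
We now pass from split bundles to whole blocks.

\begin{proposition}\label{prop:block}
Let $\lambda$ be deep. If $\sZ$ meets $\Bun_G^{\leq\lambda}$, then $\Bun_G^{[\lambda]}\subset\sZ$.
\end{proposition}
\begin{proof}
We keep the notation $I,P,M,\sP$ of Theorem~\ref{thm:DG}. Put $\sY_M=\Bun_M^{\leq\lambda}$, and let
\[
\sZ_M=\{F\in\sY_M:F_G\in\sZ\}.
\]
By Theorem~\ref{thm:DG}(2), the preimage of $\sZ_M$ in $\sP$ is $\sZ\cap\sP$. So it is enough to show that $\sZ_M=\sY_M$. The closed substack $\sZ_M$ is truncative in $\sY_M$ by Lemma~\ref{lem:permanence}(1) and (3). By Proposition~\ref{prop:split}, it contains every bundle induced from a $T$-bundle of degree $\lambda$. If $M=T$ we are done, so assume that $I\neq\emptyset$.

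Let $\Gamma$ be the group of isomorphism classes of torsors on $C$ under the center of $M$ whose induced $T$-bundle has degree $0$. Twisting by $\xi\in\Gamma$ is an automorphism of $\sY_M$. Put
\[
\sZ'=\bigcap_{\xi\in\Gamma}\xi\cdot\sZ_M .
\]
Since $\sY_M$ is noetherian, finitely many $\xi$ suffice. So $\sZ'$ is truncative by Lemma~\ref{lem:permanence}(2). It is stable under $\Gamma$, and it still contains every bundle induced from a $T$-bundle of degree $\lambda$.

Let $\overline M$ be the adjoint group of $M$, with maximal torus $\overline T$. The morphism $\pi\colon\sY_M\to\Bun_{\overline M}$ is smooth, so its image $\sY$ is a connected open substack. Two bundles of $\sY_M$ with the same image differ by a torsor under the center of $M$. The degree of the $T$-bundle induced from this torsor is orthogonal to the roots of $M$. It also lies in the coroot lattice of $M$, because the two bundles lie in the same component. So this degree is zero, and the torsor belongs to $\Gamma$. It follows that $\sZ'=\pi^{-1}(\sZ'')$ for a closed substack $\sZ''\subset\sY$, which is truncative by Lemma~\ref{lem:permanence}(3).

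Let $\bar\lambda$ be the image of $\lambda$ in the cocharacter lattice of $\overline T$. Every $\overline T$-bundle of degree $\bar\lambda$ lifts to a $T$-bundle of degree $\lambda$, so it induces a point of $\sZ''$. Put $\eta=(2g-2)\rho^\vee_{\overline M}-\bar\lambda$. For a positive root $\beta$ of $M$ we have
\[
\langle\eta,\beta\rangle=(2g-2)\hgt(\beta)-\langle\lambda,\beta\rangle .
\]
This number is nonnegative because $I=I(\lambda)$, and it is at most $1$ because $\lambda$ is deep. So $\eta$ is minuscule for $\overline M$, and $\sZ''$ contains the bundle $E$ of Theorem~\ref{thm:local}. That theorem gives $\sZ''=\sY$. Therefore $\sZ'=\sY_M$, and so $\sZ_M=\sY_M$.
\end{proof}

\begin{theorem}\label{thm:necessary}
Every co-truncative open substack $\sU\subset\Bun_G$ is a union of substacks $\Bun_G^{\leq\lambda}$ with $\lambda$ deep.
\end{theorem}
\begin{proof}
Put $\sZ=\Bun_G\setminus\sU$, and let $E\in\sU$. By Lemma~\ref{lem:blocks}(1), we have $E\in\Bun_G^{[\lambda]}$ for a deep $\lambda$. This block is not contained in $\sZ$. By Proposition~\ref{prop:block}, the substack $\sZ$ does not meet $\Bun_G^{\leq\lambda}$. Hence $E\in\Bun_G^{\leq\lambda}\subset\sU$.
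\end{proof}

\section{Small co-truncative substacks}
We end by comparing Theorem~\ref{thm:main} with the bound \eqref{eq:DG}.

\subsection{The optimal bound}

\begin{corollary}\label{cor:sharp}
Let $\lambda\in\Lambda$ be dominant. Then $\Bun_G^{\leq\lambda}$ is co-truncative if and only if $\lambda$ is deep.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:sufficient}. Suppose that $\Bun_G^{\leq\lambda}$ is co-truncative. By Theorem~\ref{thm:necessary}, a bundle of type $\lambda$ in it lies in some $\Bun_G^{\leq\lambda'}\subset\Bun_G^{\leq\lambda}$ with $\lambda'$ deep. Then $\lambda\leq\lambda'\leq\lambda$.
\end{proof}

Recall that every class in $\pi_1(G)$ contains a unique minuscule coweight.

\begin{corollary}\label{cor:smallest}
Let $\eta$ be minuscule, and put $\lambda_\eta=(2g-2)\rho^\vee-\eta$. Then $\Bun_G^{\leq\lambda_\eta}$ is the smallest nonempty co-truncative open substack of the component $\Bun_G^{-\eta}$. In particular, unless $G$ is a torus, every nonempty co-truncative open substack contains unstable bundles.
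\end{corollary}
\begin{proof}
We have $(2g-2)\rho^\vee\in Q^\vee$, so $\lambda_\eta$ determines the component $\Bun_G^{-\eta}$. The coweight $\lambda_\eta$ is deep and $I(\lambda_\eta)=\Delta$. So its block is the whole open substack $\Bun_G^{\leq\lambda_\eta}$, which is co-truncative and dense in the component. It therefore meets $\Bun_G^{\leq\lambda}$ for every deep $\lambda$ that determines this component. By Lemma~\ref{lem:blocks}(2) it is contained in each of these, and we conclude by Theorem~\ref{thm:necessary}. For the last statement, $\lambda_\eta$ is regular, so bundles of type $\lambda_\eta$ are unstable unless $G=T$.
\end{proof}

\subsection{Vector bundles}
For $G=\mathrm{GL}_n$, a coweight $(d_1,\dots,d_n)\in\mathbb{Z}^n$ is deep exactly when
\[
d_i-d_j\geq(2g-2)(j-i)-1\quad\text{for all }i<j .
\]
The corresponding open substack consists of the vector bundles of degree $\sum_id_i$ whose subbundles of rank $m$ have degree at most $d_1+\dots+d_m$, for every $m$.

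\begin{example}
In rank $2$ and fixed degree $e$, the nonempty proper co-truncative open substacks form a single chain. They are defined by the conditions $2\deg L-e\leq m$ for all line subbundles $L$, where $m\geq2g-3$ and $m\equiv e\pmod 2$.
\end{example}

\begin{example}\label{ex:GL4}
Consider bundles of rank $4$ and degree $-2$. Put $\theta_0=(g-1)(3,1,-1,-3)$. The smallest rational coweight of degree $-2$ that satisfies \eqref{eq:DG} is $\theta=\theta_0-\frac12(1,1,1,1)$. By Corollary~\ref{cor:smallest}, the smallest nonempty co-truncative open substack is given by $\lambda=\theta_0-(1,1,0,0)$. The dominant coweight $\lambda'=\theta_0-(1,0,1,0)$ satisfies $\lambda<\lambda'\leq\theta$. So $\Bun_G^{\leq\lambda}$ is strictly smaller than every co-truncative substack of this component provided by \eqref{eq:DG}.
\end{example}

\end{document}
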